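# Top-Down Definability of MSO Tree Transductions Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is decidable whether a tree-to-tree function defined in monadic second-order logic is computed by a deterministic top-down tree transducer with regular look-ahead. The same question is therefore decidable for attributed tree transducers, macro tree transducers and their compositions, whenever they have linear size increase. Earlier decision procedures require monadic output trees, or require the top-down transducer to preserve origins.

## 1 Introduction

**General background.** A *definability problem* asks whether a function, given by a machine of one kind, is also computed by a machine of a simpler kind. For strings, Choffrut [3] showed how to decide whether a rational function is subsequential. Filiot, Gauwin, Reynier and Servais [12] proved it decidable whether a function computed by a two-way transducer is computed by a one-way transducer. Baschenis, Gauwin, Muscholl and Puppis [1] gave an elementary procedure for this question, and showed that it is undecidable for relations.

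On trees, the role of two-way transducers is played by transductions definable in monadic second-order logic (MSO) [4]. These are the functions computed by single-use attributed tree transducers with look-around [2], and by macro tree transducers of linear size increase [8]. Their equivalence problem is decidable [9]. The role of one-way transducers is played by deterministic top-down tree transducers with regular look-ahead [5], which capture all functions computed by nondeterministic top-down transducers [6].

**Top-down definability.** The tree version of one-way definability thus asks whether an MSO transduction is computed by a top-down transducer with look-ahead. To our knowledge it has been solved only under one of two restrictions.

Filiot, Maneth, Reynier and Talbot [13] decide it when every output node has to keep its *origin*, the input node that produces it. Without this requirement, Maneth and Vu [18] decide it for attributed transducers with *monadic* output. They isolate a single relevant input path and apply the theorem on strings, and they leave non-monadic output open. Other results decide a necessary condition, linear height increase [14], or start from a transducer that is already top-down and remove its look-ahead [11].

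The difficulty is that origins may have to change. Consider inputs consisting of a string $w\in\{a,b\}^*$ of unary symbols above a tree $\#(t)$, and let $z$ be the context $g(\square,c)$. A transducer sweeps over $w$ and outputs $z$ for every $a$, sweeps again and outputs $z$ for every $b$, and then copies $t$. Its output is $z^{|w|}[t]$, which a single sweep can also produce. If the second sweep outputs $g(c,\square)$ instead, no top-down transducer exists. In general, such repetitions can occur on several output branches, and they carry side subtrees that may depend on the input.

**Our contribution.** We decide top-down definability for all MSO tree transductions. We show that it is equivalent to two conditions on the origins of the given transducer.

1. No output branch passes through many nodes produced by one input subtree and then reaches many nodes produced by a disjoint one.
2. Below many nodes produced by an input subtree, all but boundedly many of the nodes produced outside that subtree belong to a power of a small context.

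Both conditions have an unspecified bound, whose existence can be expressed in Presburger arithmetic.

The proof that the second condition is necessary adapts the strategy of Göller and Parys [15] for bisimulation finiteness of pushdown systems, which builds on work of Jančar [16]. They assume that the simpler system exists and compare a large configuration with its infinite approximant. Two ways of traversing the same behaviour then yield a circular dependency with only one solution. We let the input context grow and pass to an infinite output tree. The two transducers describe this tree differently, which yields an equation $Q=z[Q]$. We then carry its solution $z^\omega$ back to finite inputs. As in [15], the existence of the simpler machine is settled without an equivalence test inside the given class.

Several other ingredients have known ancestors. On strings, our second condition corresponds to the periodicity of inversions [1, 12]. The first is a branchwise version of the single-path property [18]. The transducer we construct is in the earliest form of [10], and the use of Parikh images follows [9].

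**Future research questions.** Our result does not cover attributed or macro tree transducers of superlinear size increase, so the question of [18] remains open for those. The second condition is no longer necessary there: two sweeps may each add levels to a complete binary tree. It would be interesting to find its replacement, and to see whether the method extends to infinite trees.

## 2 Preliminaries

For a ranked alphabet $\Sigma$, let $T_\Sigma$ be the set of finite trees over $\Sigma$. We identify a node with its *address*, a word of positive integers. We write $t/v$ for the subtree at $v$ and $|t|$ for the number of nodes. Ancestors are always proper, while the subtree at $v$ includes $v$.

A *context* is a tree in which some leaves are holes. One-hole contexts form a monoid with $zz'=z[z']$ and unit $\square$. Such a context $z$ is *proper* if $z\neq\square$, and its size $|z|$ does not count the hole. Its *spine* is the path from the root to the hole, and the subtrees hanging off the spine are its *side trees*.

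If $y$ lies in the subtree at $x$, the *context from $x$ to $y$* is that subtree with a hole in place of the subtree at $y$. When $y$ is a child of $x$, we call it the *letter* of the edge $(x,y)$. Every one-hole context is the product of the letters along its spine.

A sequence of trees *converges* to a possibly infinite tree $V$ if, for every $d$, almost all its members agree with $V$ down to depth $d$. Over a finite alphabet, every sequence has a convergent subsequence. For a finite proper context $z$, the equation $Q=z[Q]$ has exactly one solution. It is denoted $z^\omega$ and has exactly one infinite branch.

A *top-down transducer* $N$ (always deterministic and with regular look-ahead) consists of:

- a congruence of finite index on $T_\Sigma$, called the look-ahead, and a finite set of states;
- for some look-ahead classes, an *axiom*, which is a tree over the output alphabet $\Delta$ whose leaves may be states;
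- for some tuples $(q,\sigma,\lambda_1,\dots,\lambda_k)$ of a state, a symbol of rank $k$ and $k$ classes, a *rule*, which is a tree over $\Delta$ whose leaves may be pairs $\langle q',i\rangle$ with $1\le i\le k$.

For $t_i\in\lambda_i$, the tree $q(\sigma(t_1,\dots,t_k))$ is obtained from the rule by replacing each $\langle q',i\rangle$ with $q'(t_i)$. The tree $N(t)$ is obtained from the axiom for the class of $t$ by replacing each $q$ with $q(t)$. These trees are undefined if a required axiom or rule is missing. A partial function is *top-down definable* if some such $N$ computes it.

An *MSO transducer* $M$ has a number $c$ of copies, a domain sentence, label formulas $\psi_{\delta,i}(v)$ and edge formulas $\chi_{d,i,j}(v,v')$. On an input $s$ in the domain, the output nodes are the pairs $(v,i)$ with $1\le i\le c$ that satisfy a label formula. The $d$-th child of $(v,i)$ is the pair $(v',j)$ satisfying $\chi_{d,i,j}(v,v')$. The result is required to be a tree over $\Delta$. The *origin* of $(v,i)$ is $v$.

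Our main result is the following.

**Theorem 2.1.** *Given an MSO transducer, one can decide whether its function is top-down definable, and if so construct an equivalent top-down transducer.*

A function has *linear size increase* if the size of its output is linearly bounded in the size of its input. Given a composition of deterministic attributed or macro tree transducers, one can decide whether it has linear size increase, and if so construct an equivalent MSO transducer [7]. This gives a corollary.

**Corollary 2.2.** *Given a composition of deterministic attributed or macro tree transducers, one can decide whether it is computed by a top-down transducer of linear size increase.* ∎

**Convention.** We fix an MSO transducer $M$ computing a partial function $f\colon T_\Sigma\to T_\Delta$. All inputs considered lie in its domain. The maximal rank in $\Delta$ is $\rho$.

## 3 Some basics on transducers

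This section collects standard tools. Their proofs are in the Appendix.

A node, set or relation of the output is *definable* if MSO formulas over the input specify it, possibly using marked input nodes as parameters. Everything expressible in MSO over the output tree and the origin map is definable [4]. This includes the ancestor relation and the preorder.

A *split input* is an input written as $D[t_1,\dots,t_k]$. Its *parts* are the context $D$ and the trees $t_i$. Parts may carry marked nodes, and formulas may refer to the roots of the $t_i$. The *$r$-type* of a part is the set of MSO sentences of quantifier rank at most $r$ that it satisfies. We use the composition theorem in the following form [17].

**Fact 3.1.** *For each $r$ there are finitely many $r$-types, and equality of $r$-types is a congruence on $T_\Sigma$. For every formula $\varphi$ and all sufficiently large $r$, the truth of $\varphi(v_1,\dots,v_n)$ in a split input depends only on the $r$-types of the parts, each marked with those $v_j$ that it contains.*

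The first lemma describes what happens when one part is exchanged.

**Lemma 3.2.** *Fix a definable set $X$ of output nodes, finitely many definable relations, and $B\in\mathbb N$. For all sufficiently large $r$, replacing a part $P$ by a part of the same $r$-type keeps the input in the domain, and:*

*(a) the members of $X$ originating outside $P$ are unchanged, together with their labels and the edges and given relations among them;*

*(b) if at most $B$ members of $X$ originate in $P$, then all of $X$ is unchanged up to an isomorphism respecting labels, edges and the given relations.*

By (a), once the types of all parts are fixed, the number of members of $X$ originating in a part depends on that part alone.

Let $u$ be an input node. An output node is *$u$-inner* if its origin lies in the subtree at $u$, and *$u$-outer* otherwise. A *piece* is a maximal connected set of inner nodes or of outer nodes. An edge is *crossing* if exactly one of its ends is inner.

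**Lemma 3.3.** *There is a constant $b$ such that, for every input and every $u$, at most $b$ edges are crossing. In particular there are at most $b+1$ pieces.*

**Lemma 3.4.** *Let $X_1,\dots,X_d$ be definable sets. Let the input and its marks range over those satisfying a given formula. Then the set of resulting vectors $(|X_1|,\dots,|X_d|)$ is effectively definable in Presburger arithmetic.*

The last lemma is all that we use about top-down transducers.

**Lemma 3.5.** *Let $N$ be a top-down transducer, $D$ a context with $k$ holes, and $\lambda_1,\dots,\lambda_k$ look-ahead classes. There is a tree $U$, whose leaves may be pairs $\langle q,i\rangle$, such that*

$$N(D[t_1,\dots,t_k])=U[\langle q,i\rangle\leftarrow q(t_i)]$$

*for all $t_i\in\lambda_i$ for which the left-hand side is defined.*

## 4 The heart of the proof

The following lemma turns repeated occurrences of an infinite tree into a circular equation. A sequence of nodes *converges* to an infinite branch $\pi$ if every prefix of $\pi$ is a prefix of almost all of them.

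**Lemma 4.1.** *Let $\pi$ be an infinite branch of a tree $V$, and suppose that only finitely many infinite subtrees hang off $\pi$. Let $d_1,d_2,\dots$ be nodes converging to $\pi$, such that all $V/d_m$ equal the same infinite tree $Q$. Then almost all $d_m$ lie on $\pi$, and $Q=z^\omega$ for a finite proper context $z$.*

*Proof.* Choose a node $p$ of $\pi$ such that all subtrees hanging off $\pi$ at or below $p$ are finite. Almost all $d_m$ lie in the subtree at $p$. Since $V/d_m$ is infinite, these $d_m$ lie on $\pi$. Their depths tend to infinity, so one of them, $d_m$, is an ancestor of another, $d_{m'}$. The context $z$ from $d_m$ to $d_{m'}$ is proper and finite, and $Q=V/d_m=z[V/d_{m'}]=z[Q]$. ∎

## 5 Main technical theorem

We now state the characterization and derive Theorem 2.1 from it. For an input node $u$ and an output node $x$, let

- $\mathrm{up}_u(x)$ be the number of $u$-inner ancestors of $x$, and
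- $\mathrm{down}_u(x)$ be the number of $u$-outer nodes in the subtree at $x$.

A *$K$-witness* for $(u,x)$ is a pair $(z,y)$ such that $|z|\le K$, the node $y$ lies in the subtree at $x$, $\mathrm{down}_u(y)\le K$, and the context from $x$ to $y$ is a power of $z$. The power $z^0=\square$ is allowed.

**Definition 5.1.** Let $K\geq1$.

- $M$ is *$K$-separated* if, whenever $u,u'$ are incomparable input nodes and $\mathrm{up}_u(x)\ge K$, the subtree at $x$ has fewer than $K$ nodes that are $u'$-inner.
- $M$ is *$K$-periodic* if every pair $(u,x)$ with $\mathrm{up}_u(x)\ge K$ has a $K$-witness.

Both properties persist when $K$ is increased.

**Theorem 5.2.** *The function $f$ is top-down definable if and only if $M$ is $K$-separated and $K$-periodic for some $K$.*

To test periodicity we restate it in terms of edges. Call an edge $(x,x')$ *$(u,K)$-critical* if $\mathrm{up}_u(x)\ge K$ and $\mathrm{down}_u(x')>K$.

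**Lemma 5.3.** *$M$ is $K$-periodic for some $K$ if and only if there are $K,p\ge1$ such that, for all inputs and all $u$:*

*(P1) every $(u,K)$-critical edge has a letter of size at most $K$;*

*(P2) any two $(u,K)$-critical edges at distance $p$ on a common branch have the same letter.*

*Proof.* Suppose $M$ is $K$-periodic. Let $(x,x')$ be critical and let $(z,y)$ be a $K$-witness for $(u,x)$. The subtree at $x$ is then $z^e[Y]$, where $Y$ is the subtree at $y$. A node of this subtree with $\mathrm{down}_u>K$ lies neither in $Y$ nor in a side tree of $z^e$. Hence $(x,x')$ and all critical edges below it are spine edges of $z^e$. This gives (P1). The spine of $z$ has length between $1$ and $K$, so (P2) holds with $p=K!$.

Conversely, assume (P1) and (P2), and let $\mathrm{up}_u(x)\ge K$. Follow critical edges down from $x$ for as long as possible. At the node $y_0$ reached, every child has $\mathrm{down}_u\le K$, so $\mathrm{down}_u(y_0)\le\rho K+1$.

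The letters passed have size at most $K$ and repeat with period $p$. So the context from $x$ to $y_0$ is $z^ez'$, where $z$ has at most $p$ letters and $z'$ has fewer than $p$. The node $y$ reached after $z^e$ satisfies $\mathrm{down}_u(y)\le K'$ for $K'=(p+\rho)K+1$, and $|z|\le K'$. Thus $M$ is $K'$-periodic. ∎

*Proof of Theorem 2.1.* By Theorem 5.2 and Lemma 5.3, three tests suffice. Each uses Lemma 3.4 and the decidability of Presburger arithmetic.

First, consider the set of pairs

$$\bigl(\mathrm{up}_u(x),\ \text{number of } u'\text{-inner nodes in the subtree at } x\bigr),$$

taken over all inputs, all incomparable $u,u'$ and all $x$. Then $M$ is $K$-separated for some $K$ exactly if, for some $K$, no pair has both entries at least $K$. This is a Presburger sentence.

Second, consider the triples

$$\bigl(\mathrm{up}_u(x),\ \mathrm{down}_u(x'),\ \text{size of the letter of }(x,x')\bigr).$$

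They allow us to decide whether (P1) holds for some $K$, and to compute such a value $K_1$. Conditions (P1) and (P2) persist when $K$ is increased, so from now on only $K\geq K_1$ matters.

Third, consider two $(u,K_1)$-critical edges $(x,x')$ and $(y,y')$ on a common branch, the first above the second, with different letters. This situation is definable, because only finitely many letters have size at most $K_1$. Form the set of triples

$$\bigl(\mathrm{up}_u(x),\ \mathrm{down}_u(y'),\ \text{distance from } x \text{ to } y\bigr).$$

For $K\ge K_1$, both edges are $(u,K)$-critical exactly if $\mathrm{up}_u(x)\ge K$ and $\mathrm{down}_u(y')>K$. So we ask whether there are $K\ge K_1$ and $p\ge 1$ such that no triple $(i,j,p)$ has $i\ge K$ and $j>K$. This is again a Presburger sentence.

If all three tests succeed, an equivalent top-down transducer exists, and it has linear size increase because $f$ does. To find one, enumerate the top-down transducers of linear size increase, convert each to an MSO transducer [7], and test equivalence with $M$ [9]. ∎

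## 6 Overview of the proof of Theorem 5.2

The proof has three parts.

1. Assume both conditions. We cut every output branch as soon as it has met $K$ nodes from one of the current input subtrees. What lies above the cut is determined by the context and the look-ahead. Each subtree below the cut has the form $z^e[Y]$, where $e$ is a sum of a contribution of the context and a contribution of one subtree. Powers of $z$ commute, so the first contribution can be output first. This gives a top-down transducer (Section 7).

2. Assume that $f$ is top-down definable. The number of ancestor–descendant pairs in the output is then additive in any two disjoint input subtrees. A failure of separation would contribute a product (Section 8).

3. Assume that $f$ is top-down definable and periodicity fails for every $K$. We mix the contexts $C_n$ and subtrees $t_m$ of the counterexamples and let $n$ tend to infinity. The top-down transducer shows that the limit is one tree $V$, independent of $m$ up to finitely many finite subtrees. The MSO transducer shows that one infinite tree occurs in $V$ at a depth growing with $m$. Lemma 4.1 gives a period $z$. Finally, if the period ended while many outer nodes remained, the place where it ends would have to move with $m$ and also stay fixed (Section 9).

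## 7 Separation and periodicity suffice

In this section $M$ is $K$-separated and $K$-periodic. We first show that finitely many functions of the subtrees describe all outputs.

**Lemma 7.1.** *There are a number $r$ and a finite set $\mathcal G$ of functions, each from an $r$-type to $T_\Delta$, with the following property. Let $C$ be a one-hole context, $\sigma$ a symbol of rank $k$, and $\lambda_1,\dots,\lambda_k$ be $r$-types with $C[\sigma(\lambda_1,\dots,\lambda_k)]$ contained in the domain. Then there is a tree $U$ such that*

$$f(C[\sigma(t_1,\dots,t_k)])=U[\langle g,i\rangle\leftarrow g(t_i)]\qquad\text{for all }t_i\in\lambda_i,$$

*where the leaves $\langle g,i\rangle$ of $U$ have $g\in\mathcal G$ with domain $\lambda_i$.*

*Proof.* Split the input into $D=C[\sigma(\square,\dots,\square)]$ and $t_1,\dots,t_k$, and let $u_i$ be the root of $t_i$. We introduce finitely many definable objects and bounds, none depending on $r$. We take $r$ large enough for Fact 3.1 and Lemma 3.2 to apply to all of them. The *profile* of the input is the tuple of the $r$-types of its parts.

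*The cap.* An *entry* is a topmost output node $x$ with $\mathrm{up}_{u_i}(x)\ge K$ for some $i$. Moving from a node to a child increases at most one of these counters, and only by one. So $i$ is unique, and we call it the *index* of the entry. The *cap* consists of the nodes that have no entry as an ancestor.

A $u_i$-inner node of the cap has at most $K$ ancestors that are $u_i$-inner. It therefore lies within distance $K$ of the top of its piece. By Lemma 3.3, the number of such nodes is bounded by a constant. The parent of an entry of index $i$ is such a node, so the number of entries is bounded too.

By Lemma 3.2(b), the cap with its entries and their indices depends only on $D$ and the profile. It remains to describe the subtree $T$ at the $j$-th entry $x$ from the left. Let $i$ be its index.

*The subtree at an entry.* Fix an order on the contexts of size at most $K$. Among the $K$-witnesses $(z,y)$ for $(u_i,x)$, take the least $z$, and for this $z$ the topmost $y$. This choice is definable, so the profile and $j$ determine $z$. We have $T=z^e[Y]$, where $Y$ is the subtree at $y$.

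At most $K$ nodes of $Y$ originate outside $t_i$. Applying Lemma 3.2(b) to the other parts in turn gives $Y=g_0(t_i)$, for a function $g_0$ determined by the profile and $j$. If $z=\square$, then $T=g_0(t_i)$ and we take $g=g_0$.

Otherwise, let $X$ be the set of the $e|z|$ nodes of $T$ outside $Y$. For $l\ne i$, separation shows that fewer than $K$ members of $X$ originate in $t_l$. Their number is therefore determined by the profile. Lemma 3.2(a) now gives

$$e|z|=\alpha(D)+\beta(t_i),$$

where the functions $\alpha$ and $\beta$ take values in $\mathbb N$ and are determined by the profile and $j$. It follows that $e=\lfloor\alpha(D)/|z|\rfloor+\lceil\beta(t_i)/|z|\rceil$. Hence

$$T=z^{\lfloor\alpha(D)/|z|\rfloor}[g(t_i)],\qquad\text{where}\quad g(t)=z^{\lceil\beta(t)/|z|\rceil}[g_0(t)].$$

Let $\mathcal G$ consist of these functions $g$, one for each profile and each $j$. The tree $U$ is the cap with every entry replaced by the corresponding power of $z$ above $\langle g,i\rangle$. ∎

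**Lemma 7.2.** *The function $f$ is top-down definable.*

*Proof.* Call a function $g\colon\lambda\to T_\Delta$ *prime* if the root label of $g(t)$ is not the same for all $t\in\lambda$. Every function $g\colon\lambda\to T_\Delta$ is, in exactly one way, a finite term over $\Delta$ and prime functions. Indeed, take the greatest common prefix of the trees $g(t)$, and put the function $t\mapsto g(t)/v$ at each of its holes $v$. We call these primes the *components* of $g$.

Take $r$ and $\mathcal G$ from Lemma 7.1. For a one-hole context $C$ and an $r$-type $\lambda$ with $C[\lambda]$ contained in the domain, let $f_{C,\lambda}$ be the function $t\mapsto f(C[t])$ on $\lambda$. Let $S$ be the set of all components of all these functions.

The set $S$ is finite. The context $C=\square$ contributes finitely many components. For any other $C$, apply Lemma 7.1 at the parent of the hole, keeping the siblings of the hole fixed. This writes $f_{C,\lambda}$ as a term over $\mathcal G$, so its components are components of members of $\mathcal G$.

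We build a transducer with states $S$ and with the $r$-types as look-ahead classes. For a type $\lambda$ contained in the domain, the axiom is the decomposition of $f_{\square,\lambda}$ into components. Other types have no axiom.

Let $q\in S$ be the component of $f_{C,\lambda}$ at the address $v$, and let $\sigma(\lambda_1,\dots,\lambda_k)\subseteq\lambda$. Take the tree $U$ from Lemma 7.1 and decompose its functions into components. This gives a tree $W$ with leaves $\langle q',i\rangle$, where $q'$ is prime, such that

$$f(C[\sigma(t_1,\dots,t_k)])=W[\langle q',i\rangle\leftarrow q'(t_i)].$$

Fixing all arguments except $t_i$ shows that each such $q'$ belongs to $S$.

Every ancestor of $v$ has the same label in all trees $f(C[t])$ with $t\in\lambda$. So no ancestor of $v$ is a leaf $\langle q',i\rangle$ of $W$, and $v$ is a node of $W$. We take $W/v$ as the rule for $(q,\sigma,\lambda_1,\dots,\lambda_k)$.

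By induction on the input, every state $q$ computes the function $q$ on its type. Hence the transducer computes $f$. ∎

## 8 Top-down definability forces separation

In this section and the next, $N$ is a top-down transducer computing $f$.

**Lemma 8.1.** *$M$ is $K$-separated for some $K$.*

*Proof.* Suppose not. Then for every $n$ there are an input $D_n[t_n,t'_n]$ and an output node that has at least $n$ ancestors originating in $t_n$, and at least $n$ nodes originating in $t'_n$ in its subtree.

Choose $r$ large enough for the domain sentence, the label formulas and the ancestor relation. Pass to a subsequence on which the $r$-types of the three parts are constant, as are the look-ahead classes of $t_n$ and of $t'_n$. Let $D$ be one of the $D_n$. Let $\Phi(m,n)$ be the number of pairs $(x,y)$ in $f(D[t_m,t'_n])$ such that $x$ is an ancestor of $y$.

We first count with $N$. By Lemma 3.5, the output is a fixed tree $U$ with trees $q(t_m)$ and $q(t'_n)$ attached at its leaves. No pair has its two nodes in two different attached trees. So $\Phi(m,n)$ is a function of $m$ plus a function of $n$, and

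$$\Phi(m',n')-\Phi(m',n)-\Phi(m,n')+\Phi(m,n)=0\tag{1}$$

for all indices.

We now count with $M$. By Lemma 3.2(a), the number of pairs with no origin in $t'_n$ depends only on $m$. Likewise, the number of pairs with an origin in $t'_n$ and none in $t_m$ depends only on $n$.

Define the *kind* of an output node $(v,i)$ with $v$ in $t'_n$ to be $i$ together with the $r$-type of $t'_n$ marked with $v$. By Fact 3.1, the number $h_\tau(n)$ of output nodes of kind $\tau$ depends only on $n$. The number $g_\tau(m)$ of ancestors originating in $t_m$ of such a node depends only on $\tau$ and $m$. Neither number changes if $D$ is replaced by another $D_n$.

So there are $\sum_\tau g_\tau(m)h_\tau(n)$ pairs whose upper node originates in $t_m$ and whose lower node originates in $t'_n$. The opposite pairs are counted symmetrically. Altogether,

$$\Phi(m,n)=A(m)+A'(n)+\sum_\tau g_\tau(m)\,h_\tau(n),$$

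where $\tau$ now ranges over the finitely many kinds on both sides, and all $g_\tau,h_\tau$ take values in $\mathbb N$.

In the $n$-th counterexample, at least $n$ nodes from $t'_n$ each have at least $n$ ancestors from $t_n$. Hence, for some $\tau_0$, both $g_{\tau_0}$ and $h_{\tau_0}$ tend to infinity along a common subsequence. Pass to a further subsequence on which all $g_\tau$ and $h_\tau$ are non-decreasing and these two are strictly increasing. For $m=n<m'=n'$ in this subsequence, the left-hand side of (1) equals

$$\sum_\tau\bigl(g_\tau(m')-g_\tau(m)\bigr)\bigl(h_\tau(n')-h_\tau(n)\bigr)>0,$$

a contradiction. ∎

## 9 The core of the proof of Theorem 5.2

Together with Lemmas 7.2 and 8.1, the next lemma proves Theorem 5.2.

**Lemma 9.1.** *$M$ is $K$-periodic for some $K$.*

The rest of this section is its proof. Suppose that the lemma fails. Then for every $n$ there are an input $C_n[t_n]$ and an output node $x$ with $\mathrm{up}(x)\ge n$ that has no $n$-witness. Here and below, the node $u$ is the root of the inserted subtree and is omitted. In particular $\mathrm{down}(x)>n$, since otherwise $(\square,x)$ would be a witness.

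**Mixing the counterexamples.** To *thin* means to pass to a subsequence of the counterexamples and renumber it. This preserves the properties just listed. We thin only finitely many times.

Mark the origin of $x$. After thinning, the mark always lies in the same part, and $x$ always belongs to the same copy. *Instance* $(n,m)$ is the marked input $C_n[t_m]$.

For any $r$, we can thin so that all $C_n$ have one $r$-type and all $t_m$ have one $r$-type. By Fact 3.1 and Lemma 3.2, we may therefore assume the following for each definable set $X$ that we introduce.

- **(T1)** The number of inner members of $X$ depends only on $m$, and the number of outer members depends only on $n$.
- **(T2)** If the number of inner members is bounded, then $X$ is independent of $m$ up to isomorphism. If the number of outer members is bounded, then $X$ is independent of $n$ up to isomorphism.

Similarly, any given sentence has the same truth value in all instances. In particular, every instance lies in the domain and has a marked output node $x$. By (T1), it satisfies $\mathrm{up}(x)\ge m$ and $\mathrm{down}(x)>n$.

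**The output as produced by $M$.** By Lemma 3.3, the inner ancestors of $x$ form at most $b+1$ maximal segments. Their lengths depend only on $m$ and add up to at least $m$. Take the first segment from the root whose length is unbounded, and thin so that this length tends to infinity. Let $w_1$ and $w_2$ be its first and last nodes.

The path from the root to $w_1$ has boundedly many inner nodes. By (T2), the address $\alpha_n$ of $w_1$ is independent of $m$. The path from $w_1$ to $w_2$ has no outer nodes. So the address $\beta_m$ of $w_2$ relative to $w_1$ is independent of $n$, and $|\beta_m|\to\infty$. Let $F_{n,m}$ be the subtree at $w_1$.

The subtree at $w_2$ contains $x$, and hence more than $n$ outer nodes. They form at most $b$ outer pieces, whose sizes depend only on $n$. Order these pieces by the preorder of their top nodes. Take the first one whose size is unbounded, and thin so that this size tends to infinity.

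This piece has no inner nodes, so it is independent of $m$. We regard it as a context $R_n$ with at most $b$ holes, one for each inner child. The path from $w_2$ to its top node meets no other outer pieces except earlier ones, so it has boundedly many outer nodes. By (T2), its address $\beta'_m$ relative to $w_2$ is independent of $n$. Thus

$$F_{n,m}/\beta_m\beta'_m\ \text{ is }R_n\text{ with its holes filled.}\tag{2}$$

**The output as produced by $N$.** Thin so that all $t_m$ lie in one look-ahead class. By Lemma 3.5, the output of instance $(n,m)$ is $U_n[q\leftarrow q(t_m)]$, for a tree $U_n$ whose leaves may be states. Every state that occurs in some $U_n$ is defined on all $t_m$.

Thin so that, for each such state $q$, either $q(t_m)$ is constant or $|q(t_m)|$ is strictly increasing. Substitute the constant values into $U_n$, and call the remaining state leaves *variables*. We abbreviate the substitution $[q\leftarrow q(t_m)]$ by $[t_m]$.

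By (T1), the difference between the output sizes of the instances $(n,2)$ and $(n,1)$ is independent of $n$. Every occurrence of a variable in $U_n$ contributes at least one to this difference. Hence the number of these occurrences is bounded.

For large $n$, the address $\alpha_n$ is a node of $U_n$. Otherwise $F_{n,1}$ would be a subtree of one of the finitely many trees $q(t_1)$, whereas it has more than $n$ nodes. Discard the initial indices and put $V_n=U_n/\alpha_n$. Then

$$F_{n,m}=V_n[t_m].\tag{3}$$

**Passing to the limit.** Thin so that $V_n$ converges to a tree $V$, $R_n$ converges to a context $R$, and $\beta_m$ converges to an infinite address $\pi$. Then $V$ has finitely many variable leaves, while $R$ is infinite and has finitely many holes. By (3), for each fixed $m$, the trees $F_{n,m}$ converge to $V[t_m]$.

By König's lemma, $R$ has an infinite branch. Choose a node $\eta$ on it that is deeper than all holes. The tree $Q=R/\eta$ is infinite and has no holes. With $d_m=\beta_m\beta'_m\eta$, property (2) gives

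$$V[t_m]/d_m=Q\qquad\text{for all }m.$$

The trees $q(t_m)$ are finite and $Q$ is infinite, so $d_m$ is a node of $V$. For large $m$ it is deeper than all variable leaves, and then $V/d_m=Q$. The nodes $d_m$ converge to $\pi$, so $\pi$ is a branch of $V$.

We claim that at most $b$ infinite subtrees hang off $\pi$. Suppose there are $b+1$, and fix $m$ so large that $\beta_m$ follows $\pi$ past all of them. For large $n$, each of the corresponding $b+1$ subtrees of $F_{n,m}$ has more nodes than the whole output has inner nodes, because the latter number depends only on $m$. So each contains an outer node. Each hangs off a node of the path from $w_1$ to $w_2$, which is inner. This gives $b+1$ distinct crossing edges, contradicting Lemma 3.3.

Lemma 4.1 now applies. It gives a finite proper context $z$ over $\Delta$ and a node $d$ on $\pi$ with

$$V/d=z^\omega,\tag{4}$$

and it shows that almost all $d_m$ lie on $\pi$. After discarding initial indices, every $\beta_m$ is a prefix of $\pi$ and has $d$ as a prefix. If $\zeta$ is the address of the hole of $z$, then $\pi=d\zeta^\omega$.

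**Back to finite trees.** In instance $(n,m)$, let $w_3$ be the node with address $\alpha_nd$. It lies on the path from $w_1$ to $w_2$. Let $y$ be the lowest node such that the context from $w_3$ to $y$ is a power of $z$. Since $d$ and $z$ are now fixed, both nodes are definable.

After thinning, (T1) shows that $\mathrm{up}(y)$ is a function $\mathrm{in}(m)$ of $m$. It also shows that the number of outer ancestors of $y$ is a function $\mathrm{out}(n)$ of $n$, and that $\mathrm{down}(y)$ is a function $\gamma(n)$ of $n$.

Fix $m$. By (3) and (4), the subtree at $w_3$ converges to $z^\omega$ as $n$ grows. So for large $n$ the node $y$ lies on $\pi$ below $w_2$. Therefore

$$\mathrm{in}(m)\ge|\beta_m|\longrightarrow\infty.\tag{5}$$

**Claim.** *The sequence $\gamma(n)$ is bounded.*

*Proof.* Otherwise, thin so that $\gamma(n)\to\infty$. For large $n$, the address $d$ is a node of $V_n$. Write $V_n/d=z^{e_n}[W_n]$ with $e_n$ maximal, so that $W_n$ is not of the form $z[\cdot]$. The subtree at $w_3$ is then $z^{e_n}[W_n[t_m]]$.

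Fix $m$ so large that $|q(t_m)|>|z|$ for all variables $q$. We show that, for large $n$, the node $y$ has address $\alpha_nd\zeta^{e_n}$.

If it does not, then $W_n[t_m]$ is of the form $z[\cdot]$, although $W_n$ is not. So a variable of $W_n$ occupies the position of a non-hole node of $z$. No variable occupies a position in a side tree of $z$, because its value is too large. Hence a variable $q$ lies on the spine, and $W_n=z'[q]$ for a prefix $z'$ of $z$. The subtree at $y$ is contained in $W_n[t_m]$, so

$$\gamma(n)\le|z|+|q(t_m)|.$$

This is false for large $n$.

Now take any two such values $m,m'$, and $n$ large enough for both. The node $y$ has the same address in the instances $(n,m)$ and $(n,m')$. Comparing depths gives

$$\mathrm{out}(n)+\mathrm{in}(m)=\mathrm{out}(n)+\mathrm{in}(m').$$

So $\mathrm{in}(m)$ is eventually constant, contradicting (5). ∎

Let $B$ bound $\gamma$, and consider the original counterexample $(n,n)$ for some $n\ge B+|z|$. The subtree at $w_3$ is $z^e[Y]$, where $Y$ has at most $B$ outer nodes. It contains $x$, and $\mathrm{down}(x)>n$. So $x$ lies neither in $Y$ nor in a side tree of $z^e$, and must lie on the spine of $z^e$.

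Hence, for some factorization $z=z_1z_2$ and some $e'$, the subtree at $x$ is

$$z_2z^{e'}[Y]=(z_2z_1)^{e'}\bigl[z_2[Y]\bigr].$$

The context $z_2z_1$ has size $|z|\le n$, and $z_2[Y]$ has at most $|z|+B\le n$ outer nodes. Thus $x$ has an $n$-witness. This contradicts its choice and proves Lemma 9.1. ∎

## 10 Conclusion

An MSO tree transduction is top-down definable exactly if its origins are separated and periodic, and these conditions are decidable. By Theorem 5.2, they hold for one MSO transducer computing a function if and only if they hold for all of them.

When the formulas of $M$ are supplied as tree automata, the three tests of Section 5 take elementary time. The formulas used in the first two tests add a fixed number of quantifier blocks to the given automata, so their Presburger descriptions have elementary size. Hence $K_1$ is elementary too. The formula of the third test then has elementary size and again a fixed number of quantifier blocks. We have not determined the exact complexity, nor the size of the smallest top-down transducer.

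The main remaining problem is top-down definability for attributed and macro tree transducers of superlinear size increase.

## Appendix

### Proof of Lemma 3.2

Let $r_0$ be large enough in Fact 3.1 for the domain sentence and for the formulas defining $X$, the labels, the edges and the given relations. Let $r\ge r_0+B+1$, and let $P'$ have the same $r$-type as $P$. By Fact 3.1, all these formulas keep their truth values on tuples of nodes outside $P$. This proves (a) and the statement about the domain.

For (b), let $\bar v$ list the at most $B$ nodes of $P$ that are origins of members of $X$. There is a tuple $\bar v'$ in $P'$ such that $(P,\bar v)$ and $(P',\bar v')$ have the same $(r_0+1)$-type. The map sending $\bar v$ to $\bar v'$ and fixing the other parts preserves all our formulas.

Let $v'$ be any other node of $P'$. There is a node $v$ of $P$ outside $\bar v$ such that $(P,\bar v,v)$ and $(P',\bar v',v')$ have the same $r_0$-type. Since $v$ is not the origin of a member of $X$, neither is $v'$. So the map induces the required isomorphism. ∎

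### Proof of Lemma 3.3

Split the input as $C[t]$ at $u$, and take $r$ large enough for the edge formulas. Consider a crossing edge from $(v,i)$ to its $d$-th child $(v',j)$. Record $d$, $i$, $j$, which end is inner, and the $r$-types of the two parts marked with $v$ and $v'$ respectively. The number of possible records is a constant $b$.

Suppose a crossing edge from $(w,i)$ to $(w',j)$ has the same record. By Fact 3.1, the node $(w',j)$ is then also the $d$-th child of $(v,i)$. So $w'=v'$, and $w=v$ because parents are unique. Thus distinct crossing edges have distinct records. ∎

### Proof of Lemma 3.4

Annotate every input node with its marks and, for each $l$, with the set of its copies that belong to $X_l$. The correctly annotated inputs satisfying the given formula form an MSO-definable, hence effectively regular, tree language [20]. Its set of label-count vectors is effectively semilinear [19]. Each $|X_l|$ is a linear function of the label counts, so the required set is effectively definable in Presburger arithmetic. ∎

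### Proof of Lemma 3.5

The look-ahead is a congruence, so $D$ and $\lambda_1,\dots,\lambda_k$ determine the class at every node of $D$. They therefore determine the axiom and all rules applied at nodes of $D$. If one of these is missing, the left-hand side is never defined and any $U$ will do. Otherwise apply them, and write $\langle q,i\rangle$ whenever the state $q$ reaches the $i$-th hole. The resulting tree is $U$. ∎
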